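\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Concentration compactness from a level set estimate]{Concentration compactness in critical dimension from a level set estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Hang's refined concentration compactness principle in $W^{1,n}$ and of his extension of Aubin's inequality on $\mathbb{S}^n$ to higher order moments. Both follow from one level set estimate on a Euclidean ball, which comes from the inequalities of H\"older, Minkowski and Chebyshev. No form of the Moser--Trudinger inequality is assumed. The estimate also applies near a boundary and in higher order Sobolev spaces.
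\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $(M,g)$ be a closed smooth Riemannian manifold of dimension $n\geq 2$ with volume measure $\mu$, and put
\begin{equation}\label{eq1.1}
n'=\frac{n}{n-1},\qquad \omega=|\mathbb{S}^{n-1}|,\qquad
a_n=n\omega^{\frac{1}{n-1}},\qquad
\alpha_n=\Big(\frac{n-1}{n}\Big)^{n-1}\frac{1}{\omega}.
\end{equation}
For connected $M$, Fontana's version \cite{F} of Moser's inequality \cite{M} reads
\begin{equation}\label{eq1.2}
\int_M e^{a_n|u|^{n'}}d\mu\leq c(M,g)
\quad\text{if }\int_M u\,d\mu=0\text{ and }\|\nabla u\|_{L^n}\leq 1.
\end{equation}

Lions \cite{Ln} found that Moser's constant $a_n$ can be increased along a sequence whose energy does not all collapse to one point; see \cite{CCH, LLZ} for later proofs and extensions. Chang and Hang \cite{CH} for $n=2$, and Hang \cite{H1} for all $n$, refined this principle. They showed that the exponential integrability of a sequence near a point is controlled by the atom of the limiting energy measure at that point, and that exponential measures can only concentrate at large atoms \cite[Proposition 2.1 and Theorem 2.1]{H1}. This led to an extension of Aubin's inequality \cite{Au} on $\mathbb{S}^n$ to moments of any order \cite[Theorems 3.1 and 3.2]{H1}.

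The proof in \cite{H1} starts from (\ref{eq1.2}). One first shows that the weak limit $u$ of the sequence $u_i$ is exponentially integrable with every constant. One then estimates the energy of $\varphi(u_i-u)$ for a cutoff function $\varphi$ with the help of Rellich's theorem, applies (\ref{eq1.2}) again, and puts the pieces together by H\"older's inequality. In \cite{H2} Hang carried out the same steps with Moser's Euclidean inequality in place of (\ref{eq1.2}). Zhou and Zou \cite{ZZ} recently gave another proof of the moment inequality, for derivatives of every order and with a quantitative remainder. They combine a mass separation lemma with an inequality of Chen--Li type \cite{CL}, which they obtain from Green's representation and a truncation.

The aim of this note is to prove Hang's results directly. We use no sharp exponential inequality, no cutoff function, no compact embedding and no weak limit of the functions. Instead we compare $u(y)$ with the mean of $u$ over a small ball centered at $y$. The difference is at most a Riesz potential of $|\nabla u|$ which has the sharp constant $1/\omega$ and involves only that ball. Splitting this potential once gives a level set estimate (Lemma \ref{lem2.1}) in which both $a_n$ and the local energy already appear, so there is nothing left to localize. The concentration compactness principle (Proposition \ref{prop2.1} and Theorem \ref{thm2.1}) and the moment inequality with the remainder of \cite{ZZ} (Theorem \ref{thm3.1}) follow from it independently of each other.

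The technique behind Lemma \ref{lem2.1} is classical. Hedberg \cite{He} split the Riesz potential in this way to reach every exponent below the sharp one, and we treat the inner part as in the usual weak type estimate for fractional integrals \cite[Chapter V, \S 1]{S}. The step from Proposition \ref{prop2.1} to Theorem \ref{thm2.1} is that of \cite{CH, H1}. The selection of a region of least energy in Section \ref{sec3} goes back to \cite{Au, CL}, and the separation of mass under moment constraints appears in \cite{ZZ}. Our contribution is the observation that a local form of Hedberg's estimate replaces both the sharp inequality and the localization argument. It does not give the endpoint inequality (\ref{eq1.2}), which these theorems do not need.

Section \ref{sec2} contains the level set estimate and the concentration compactness principle, and Section \ref{sec3} the moment inequality. Section \ref{sec4}, which is not needed for either, treats boundaries and higher order derivatives.

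\section{The concentration compactness principle}\label{sec2}

We write $B_r$ for the open ball of radius $r$ about the origin of $\mathbb{R}^n$, and $|\cdot|$ for Lebesgue measure. The letter $c$ denotes positive constants which may change from line to line but never depend on the index $i$ of a sequence.

\begin{lemma}\label{lem2.1}
Let $u\in W^{1,n}(B_{2r})$, $E>0$ and $A\geq 0$ satisfy
\[
\|\nabla u\|_{L^n(B_{2r})}\leq E,\qquad \frac{1}{|B_r|}\int_{B_{2r}}|u|\,dy\leq A.
\]
Put $w=E^{-1}(|u|-A-E)_+$, so that $|u|\leq A+E+Ew$. Then
\begin{equation}\label{eq2.1}
|\{y\in B_r:w(y)>t\}|\leq r^ne^{-a_nt^{n'}}\quad\text{for }t\geq 0,
\end{equation}
and consequently
\begin{equation}\label{eq2.2}
\int_{B_r}e^{\theta a_nw^{n'}}dy\leq\frac{c(n)r^n}{1-\theta}\quad\text{for }0<\theta<1.
\end{equation}
\end{lemma}

\begin{proof}
Dividing $u$ and $A$ by $E$, we may take $E=1$. Let $f=|\nabla u|$, extended by zero outside $B_{2r}$. If $u$ is smooth, $y\in B_r$, $0<\rho<r$ and $\xi\in\mathbb{S}^{n-1}$, then
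\[
|u(y)|\leq|u(y+\rho\xi)|+\int_0^rf(y+\tau\xi)\,d\tau.
\]
Averaging over the points $\rho\xi\in B_r$ gives
\begin{equation}\label{eq2.3}
|u(y)|\leq\frac{1}{|B_r|}\int_{B_{2r}}|u|+\frac{1}{\omega}\int_{B_r}\frac{f(y+z)}{|z|^{n-1}}\,dz.
\end{equation}
Since the kernel is integrable, approximation gives (\ref{eq2.3}) a.e.\ in $B_r$ for every $u\in W^{1,n}(B_{2r})$.

Define $\delta\in(0,r]$ by $\delta^n=r^ne^{-a_nt^{n'}}$, and split the last term of (\ref{eq2.3}) at $|z|=\delta$. By H\"older's inequality the outer part is at most
\[
\frac{1}{\omega}\Big(\int_{\delta<|z|<r}\frac{dz}{|z|^n}\Big)^{1/n'}
=\frac{1}{\omega}\Big(\omega\log\frac{r}{\delta}\Big)^{1/n'}=t.
\]
By Minkowski's inequality the inner part $h(y)$ satisfies
\[
\|h\|_{L^n}\leq\frac{1}{\omega}\int_{B_\delta}\frac{dz}{|z|^{n-1}}=\delta.
\]
As $|u|\leq A+t+h$, we have $h>1$ a.e.\ on the set in (\ref{eq2.1}). By Chebyshev's inequality this set has measure at most $\delta^n$, which is (\ref{eq2.1}). Thus $|\{y\in B_r:a_nw^{n'}>\tau\}|\leq r^ne^{-\tau}$, and the integral in (\ref{eq2.2}) is at most
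\[
|B_r|+r^n\int_0^\infty\theta e^{\theta\tau}e^{-\tau}d\tau=|B_r|+\frac{\theta r^n}{1-\theta}.\qedhere
\]
\end{proof}

For the rest of this section we consider a sequence $u_i$ such that
\begin{equation}\label{eq2.4}
u_i\text{ is bounded in }W^{1,n}(M),\qquad|\nabla u_i|^nd\mu\to\lambda\text{ weakly as measures}.
\end{equation}
In \cite{H1} one also assumes that $u_i$ has mean zero and converges weakly to some $u$, and one writes $\lambda=|\nabla u|^nd\mu+\sigma$. Then $\lambda(\{x\})=\sigma(\{x\})$ for all $x$, so the next two statements contain \cite[Proposition 2.1 and Theorem 2.1]{H1}.

\begin{proposition}\label{prop2.1}
Suppose (\ref{eq2.4}) holds, and let $x\in M$ and $p>0$ satisfy $\lambda(\{x\})<p^{1-n}$. Then $x$ has an open neighborhood $U$ such that
\begin{equation}\label{eq2.5}
\sup_i\int_Ue^{a_np|u_i|^{n'}}d\mu<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Choose $E>0$ with $\lambda(\{x\})<E^n<p^{1-n}$, and then $\theta$ with $pE^{n'}<\theta<1$. In normal coordinates at $x$,
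\[
\limsup_{i\to\infty}\int_{B_{2r}}|\nabla u_i|^nd\mu\leq\lambda(\overline{B_{2r}})\longrightarrow\lambda(\{x\})\quad\text{as }r\to0.
\]
The metric is Euclidean at the origin, so for a small $r$ the Euclidean norms satisfy $\|\nabla u_i\|_{L^n(B_{2r})}\leq E$ for all large $i$. After decreasing $r$, this holds for the finitely many other $i$ as well. Since $u_i$ is bounded in $L^1$, Lemma \ref{lem2.1} applies to all $u_i$ with the same $A$ and $E$. Let $w_i$ be the resulting functions. Because $pE^{n'}<\theta$,
\[
p|u_i|^{n'}\leq p(A+E+Ew_i)^{n'}\leq\theta w_i^{n'}+c.
\]
Now (\ref{eq2.2}) gives (\ref{eq2.5}) with $U=B_r$.
\end{proof}

For a constant sequence $\lambda$ has no atoms. Covering $M$ by finitely many sets $U$, we see in particular that $e^{nu}$ is integrable for every $u\in W^{1,n}(M)$.

The constants $a_n$ and $\alpha_n$ are related by Young's inequality
\begin{equation}\label{eq2.6}
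n\beta t\leq pa_nt^{n'}+p^{1-n}\alpha_n\beta^n\qquad(\beta,t\geq0,\ p>0).
\end{equation}

\begin{theorem}\label{thm2.1}
Suppose (\ref{eq2.4}) holds. Let $\alpha>0$, and let $m_i\to\infty$ be positive numbers such that
\begin{equation}\label{eq2.7}
\log\int_Me^{nm_iu_i}d\mu\geq\alpha m_i^n,\qquad
\nu_i:=\frac{e^{nm_iu_i}d\mu}{\int_Me^{nm_iu_i}d\mu}\to\nu\text{ weakly}.
\end{equation}
Then $S=\{x\in M:\lambda(\{x\})\geq\alpha/\alpha_n\}$ is finite, and $\nu$ is a convex combination of the Dirac masses $\delta_x$, $x\in S$.
\end{theorem}

\begin{proof}
The set $S$ is finite because $\lambda(M)<\infty$. Given $x\notin S$, choose $p>0$ with $\lambda(\{x\})<p^{1-n}<\alpha/\alpha_n$ and take $U$ from Proposition \ref{prop2.1}. By (\ref{eq2.6}) with $\beta=m_i$ and $t=|u_i|$, together with (\ref{eq2.5}) and (\ref{eq2.7}),
\[
\nu(U)\leq\liminf_{i\to\infty}\nu_i(U)\leq\liminf_{i\to\infty}c\,e^{(p^{1-n}\alpha_n-\alpha)m_i^n}=0.
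\]
So the probability measure $\nu$ is supported in $S$.
\end{proof}

\section{Aubin's inequality with higher order moments on $\mathbb{S}^n$}\label{sec3}

Let $\mathbb{S}^n$ carry the round metric and let $m$ be a positive integer. Write $\mathring{\mathcal{P}}_m$ for the space of polynomials on $\mathbb{R}^{n+1}$ of degree at most $m$ whose mean over $\mathbb{S}^n$ is zero.

\begin{definition}[\cite{CH, H1}]
$N_m(\mathbb{S}^n)$ is the least number of points in the support of a probability measure $\nu$ on $\mathbb{S}^n$ with $\int P\,d\nu=0$ for all $P\in\mathring{\mathcal{P}}_m$.
\end{definition}

This number is finite by Carath\'eodory's theorem on convex hulls.

\begin{theorem}\label{thm3.1}
Fix a function $b:\mathring{\mathcal{P}}_m\to[0,\infty)$. There is a constant $C=C(m,n,b)>0$ such that every $u\in W^{1,n}(\mathbb{S}^n)$ with
\begin{equation}\label{eq3.1}
\int_{\mathbb{S}^n}u\,d\mu=0,\qquad
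\Big|\int_{\mathbb{S}^n}Pe^{nu}d\mu\Big|\leq b(P)\quad\text{for all }P\in\mathring{\mathcal{P}}_m
\end{equation}
satisfies
\begin{equation}\label{eq3.2}
\log\int_{\mathbb{S}^n}e^{nu}d\mu\leq\frac{\alpha_n}{N_m(\mathbb{S}^n)}\|\nabla u\|_{L^n}^n+C\big(1+\|\nabla u\|_{L^n}\big).
\end{equation}
In particular, for every $\varepsilon>0$,
\begin{equation}\label{eq3.3}
\log\int_{\mathbb{S}^n}e^{nu}d\mu\leq\Big(\frac{\alpha_n}{N_m(\mathbb{S}^n)}+\varepsilon\Big)\|\nabla u\|_{L^n}^n+C+C^{n'}\varepsilon^{-\frac{1}{n-1}}.
\end{equation}
\end{theorem}

Inequality (\ref{eq3.3}) contains \cite[Theorem 3.2]{H1} and, for $b=0$, \cite[Theorem 3.1]{H1}. Its dependence on $\varepsilon$ is the one obtained in the first order case of \cite[Theorem 1.7]{ZZ}.

\begin{proof}
Write $N=N_m(\mathbb{S}^n)$. If (\ref{eq3.2}) fails for every $C$, there are nonzero functions $u_i$ satisfying (\ref{eq3.1}) and
\begin{equation}\label{eq3.4}
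\log\int_{\mathbb{S}^n}e^{nu_i}d\mu>\alpha_nE_i^n+i(1+E_i),\qquad E_i=N^{-1/n}\|\nabla u_i\|_{L^n}>0.
\end{equation}
Along a subsequence, the probability measures $e^{nu_i}d\mu/\int e^{nu_i}d\mu$ converge weakly to some $\nu$. The denominators tend to infinity, so $\nu$ annihilates $\mathring{\mathcal{P}}_m$ by (\ref{eq3.1}). Hence its support contains $N$ distinct points $x_1,\dots,x_N$.

Let $U_j\subset V_j$ be the balls $B_r\subset B_{2r}$ in stereographic coordinates centered at $x_j$, with $r$ fixed so that the $V_j$ are disjoint. Each $U_j$ is open and $\nu(U_j)>0$, so for large $i$,
\begin{equation}\label{eq3.5}
\int_{\mathbb{S}^n}e^{nu_i}d\mu\leq c\int_{U_j}e^{nu_i}d\mu,\qquad j=1,\dots,N.
\end{equation}
For each $i$ there is a $j$ with $\int_{V_j}|\nabla u_i|^nd\mu\leq E_i^n$. This integral is conformally invariant, so Lemma \ref{lem2.1} applies in the $j$th chart with $E=E_i$. By Poincar\'e's inequality on $\mathbb{S}^n$ we may take $A=cE_i$. For $0<\theta<1$, (\ref{eq2.6}) gives
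\[
nu_i\leq cE_i+nE_iw_i\leq cE_i+\theta a_nw_i^{n'}+\theta^{1-n}\alpha_nE_i^n\quad\text{on }U_j.
\]
By (\ref{eq2.2}) and (\ref{eq3.5}),
\[
\log\int_{\mathbb{S}^n}e^{nu_i}d\mu\leq\theta^{1-n}\alpha_nE_i^n+\log\frac{1}{1-\theta}+c(1+E_i),
\]
with $c$ independent of $i$ and $\theta$. Take $1-\theta=(2+E_i)^{-n}$. Then $(\theta^{1-n}-1)E_i^n\leq c(n)$ and $\log\frac{1}{1-\theta}\leq n(1+E_i)$, so the right side is at most $\alpha_nE_i^n+c(1+E_i)$. For large $i$ this contradicts (\ref{eq3.4}), and (\ref{eq3.2}) is proved.

Finally, (\ref{eq3.3}) follows from $Ct\leq\varepsilon t^n+C^{n'}\varepsilon^{-1/(n-1)}$ for $t\geq0$.
\end{proof}

\section{Further discussions}\label{sec4}

The argument of Section \ref{sec2} also reaches the versions of the principle considered in \cite[Section 4]{H1} and \cite{H2}.

\subsection{Manifolds with boundary}

\begin{proposition}\label{prop4.1}
Let $M$ be compact with smooth boundary, and suppose (\ref{eq2.4}) holds. If all $u_i$ lie in $W_0^{1,n}(M)$, then Proposition \ref{prop2.1} and Theorem \ref{thm2.1} hold as stated. Without a boundary condition, they hold with $\lambda(\{x\})$ replaced by $2\lambda(\{x\})$ for $x\in\partial M$.
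\end{proposition}

\begin{proof}
Nothing changes at interior points. At $x\in\partial M$ choose coordinates on a half ball in which $g$ is Euclidean at the origin. Extend $u_i$ to the whole ball by zero in the first case, and by even reflection in the second. The Euclidean integrals of $|u_i|$ and $|\nabla u_i|^n$ are unchanged in the first case and doubled in the second. The proof of Proposition \ref{prop2.1} now applies to the extensions, where in the second case we choose $2\lambda(\{x\})<E^n<p^{1-n}$. Theorem \ref{thm2.1} follows from it as before.
\end{proof}

\subsection{Higher order Sobolev spaces}

Let $M$ be closed again, let $s$ be an integer with $1\leq s<n$, and put $q=n/s$ and $q'=n/(n-s)$. Write $\nabla^s$ for the Euclidean operator $\Delta^{s/2}$ if $s$ is even and $\nabla\Delta^{(s-1)/2}$ if $s$ is odd, and $\nabla_g^s$ for its Riemannian counterpart. Set
\[
\gamma=\frac{\pi^{n/2}2^s\,\Gamma(\lceil s/2\rceil)}{\Gamma(n/2-\lfloor s/2\rfloor)},\qquad
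a_{s,n}=\frac{n\gamma^{q'}}{\omega},\qquad
\alpha_{s,n}=s\Big(\frac{n-s}{a_{s,n}}\Big)^{q-1}.
\]
The fundamental solutions of the powers of $\Delta$ give the standard bound (see \cite{Ad})
\begin{equation}\label{eq4.1}
|v(y)|\leq\frac{1}{\gamma}\int_{\mathbb{R}^n}\frac{|\nabla^sv(y+z)|}{|z|^{n-s}}\,dz
\end{equation}
for $v\in C_c^\infty(\mathbb{R}^n)$. By approximation it holds a.e.\ for compactly supported $v\in W^{s,q}(\mathbb{R}^n)$. It takes the place of (\ref{eq2.3}).

\begin{proposition}\label{prop4.2}
Let $u_i$ be bounded in $W^{s,q}(M)$, with $|\nabla_g^su_i|^qd\mu\to\lambda$ weakly.
\begin{enumerate}
\item If $p>0$ and $\lambda(\{x\})<p^{1-q}$, then $e^{a_{s,n}p|u_i|^{q'}}$ is bounded in $L^1(U)$ for some open neighborhood $U$ of $x$.
\item If $\alpha>0$, $0<m_i\to\infty$, and (\ref{eq2.7}) holds with $\alpha m_i^q$ in place of $\alpha m_i^n$, then $\nu$ is supported in the finite set $\{x:\lambda(\{x\})\geq\alpha/\alpha_{s,n}\}$.
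\end{enumerate}
\end{proposition}

\begin{proof}
Choose $E>0$ with $\lambda(\{x\})<E^q<p^{1-q}$. In normal coordinates at $x$, the coefficients of order $s$ of $\nabla_g^s-\nabla^s$ vanish at the origin. By the Sobolev embedding, the derivatives of $u_i$ of order less than $s$ are bounded in $L^{q_1}$ for some $q_1>q$. Hence $\|(\nabla_g^s-\nabla^s)u_i\|_{L^q(B_{3r})}\to0$ as $r\to0$, uniformly in $i$. As in Proposition \ref{prop2.1}, we can therefore fix $r$ so that $\|\nabla^su_i\|_{L^q(B_{3r})}\leq E$ for all $i$.

Take $\varphi\in C_c^\infty(B_{3r})$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $B_{2r}$. The difference $\nabla^s(\varphi u_i)-\varphi\nabla^su_i$ is bounded in $L^1$ and vanishes on $B_{2r}$. For $v=\varphi u_i$ and $y\in B_r$, its contribution to (\ref{eq4.1}) is thus at most a constant $A$. With $f_i=E^{-1}\varphi|\nabla^su_i|$ we have $\|f_i\|_{L^q}\leq1$ and
\[
\frac{|u_i(y)|-A}{E}\leq\frac{1}{\gamma}\int_{B_{4r}}\frac{f_i(y+z)}{|z|^{n-s}}\,dz\quad\text{for a.e.\ }y\in B_r.
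\]
Given $t\geq0$, split the right side at $|z|=\delta$, where $\delta^n=(4r)^ne^{-a_{s,n}t^{q'}}$. The outer part is at most $\gamma^{-1}(\omega\log(4r/\delta))^{1/q'}=t$, and the inner part has $L^q$ norm at most $c\delta^s$. Since $sq=n$, Chebyshev's inequality shows that $w_i=E^{-1}(|u_i|-A-E)_+$ satisfies
\[
|\{y\in B_r:w_i(y)>t\}|\leq c\,e^{-a_{s,n}t^{q'}}.
\]
Choose $\theta$ with $pE^{q'}<\theta<1$. Then $e^{\theta a_{s,n}w_i^{q'}}$ is bounded in $L^1(B_r)$ and $p|u_i|^{q'}\leq\theta w_i^{q'}+c$, which proves (1). Part (2) follows from (1) by the proof of Theorem \ref{thm2.1}, with (\ref{eq2.6}) replaced by
\[
n\beta t\leq pa_{s,n}t^{q'}+p^{1-q}\alpha_{s,n}\beta^q.\qedhere
\]
\end{proof}

\end{document}
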